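\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\title{Algebraic Rank and Geometric Rank of $\CAT(0)$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Kim's conjecture that a $\CAT(0)$ group has higher algebraic rank exactly when its space has higher geometric rank. We then compute the algebraic rank of every group acting geometrically on a product of Euclidean spaces, symmetric spaces, Euclidean buildings and spaces on which it has a rank one element. This determines when the conjecture fails for such products. We also give a lower bound for all $\CAT(0)$ groups, which proves the conjecture whenever the space has two or more non-Euclidean factors. As corollaries, we obtain the algebraic rank of all cocompactly cubulated groups and all finitely generated Coxeter groups.
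\end{abstract}

\section{Introduction}

A closed Riemannian manifold of nonpositive curvature has two ranks. The geometric one counts parallel Jacobi fields. By the rigidity theorem of Ballmann (\cite{Bal85}) and Burns--Spatzier (\cite{BS}), it can exceed $1$ only if the universal cover is a product or a symmetric space. The algebraic one goes back to Prasad and Raghunathan (\cite{PR}) and is read off from centralizers in the fundamental group. (See Section \ref{s:rank}.) Ballmann and Eberlein showed in \cite{BE} that the two ranks agree.

Now let $X$ be a proper $\CAT(0)$ space, and let an infinite group $\Gamma$ act on $X$ geometrically, that is, properly and cocompactly by isometries. One says that $X$ has \emph{higher geometric rank} if each of its geodesic lines bounds a flat half-plane. A line bounding no flat half-plane has \emph{rank one}, and so does a hyperbolic isometry with such an axis. In \cite{Kim}, Kim proposed the following extension of the Ballmann--Eberlein theorem.

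\begin{conjecture}\label{conj}
The inequality $\rank(\Gamma)\geq 2$ holds if and only if $X$ has higher geometric rank.
\end{conjecture}

As evidence, Kim computed the algebraic rank of right-angled Coxeter and Artin groups, and bounded it by $1$ for many relatively hyperbolic groups, including non-elementary groups acting on spaces with isolated flats.

In this paper, we show that Conjecture \ref{conj} is false and find the formula which replaces it. In Section \ref{s:LM}, we prove that certain groups of Leary and Minasyan (\cite{LM}), acting on the product of $\E^{2m}$ with a tree, have algebraic rank $1$ for every $m\geq1$. The cause is the rotational part of the action on $\E^{2m}$. To measure it, suppose that $\Gamma$ acts geometrically on
$$\E^n\times X_1\times\cdots\times X_k,$$
preserving the factors. Take the closure in $\mathrm{O}(n)$ of the linear parts of $\Gamma$, and let $z$ be the dimension of the subspace fixed by a maximal torus of this compact group. In Section \ref{s:prod}, we prove that
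$$\rank(\Gamma)=z+r_1+\cdots+r_k,$$
provided that each $X_i$ is either an irreducible symmetric space or Euclidean building of rank $r_i$, or a space on which some element of $\Gamma$ acts with rank one, in which case $r_i=1$ (Theorem \ref{main}). The action need not be proper on any factor, and $\Gamma$ need not split. These are the only factors which rank rigidity is expected to allow. For the de Rham decomposition of an arbitrary minimal $X$, we prove that $\rank(\Gamma)\geq z+k$ with no hypothesis on the factors (Theorem \ref{lower}).

Consequently, a counterexample to Conjecture \ref{conj} must have $k=1$ and $z=0$. Among the products covered by the formula, the counterexamples are exactly those with $k=r_1=1$, $z=0$ and $n\geq2$. For geodesically complete spaces, the conjecture holds if there is no $3$-flat, and it follows from the Rank Rigidity Conjecture if there is no Euclidean factor. We do not prove rank rigidity, and the case left open is described in Remark \ref{open}. In Section \ref{s:cube}, we apply the formula to cubulated groups and Coxeter groups. In Section \ref{s:ah}, we show that acylindrically hyperbolic groups have algebraic rank $1$. These two sections contain the rank computations of \cite{Kim} as special cases.

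The proofs rest on finding many elements which are regular on all factors at once. The existence of such elements is due to Caprace--Zadnik (\cite{CZ}) for geodesically complete spaces, where regular means hyperbolic on the singular factors. For cube complexes see Caprace--Sageev (\cite{CS}) and Fern\'os--L\'ecureux--Math\'eus (\cite{FLM}), and for buildings see Ballmann--Brin (\cite{BB}) and Caprace--Ciobotaru (\cite{CC}). The idea of making every element regular by one of finitely many corrections is that of Abels--Margulis--Soifer (\cite{AMS}). Simultaneous versions for hyperbolic spaces are given by Kassel--Potrie (\cite{KP}) and Cui--Wan (\cite{CW}). For the general lower bound we use the block-swap argument of Hou--Izeki--Ji--Karlsson--Wu (\cite{HIJKW}), which Schillewaert (\cite{Sch}) applied to actions with a uniform elliptic gap.

\section{Algebraic Rank of Groups}\label{s:rank}

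\begin{definition}
Let $G$ be a group. We write $\A_i(G)$ for the set of elements whose centralizer is virtually $\Z^j$ for some $j\leq i$. A subset $A\subset G$ is \emph{syndetic} if $G=FA$ for a finite set $F$. Let $r(G)$ be the least $i$ for which $\A_i(G)$ is syndetic, or $\infty$ if there is none. The \emph{algebraic rank} $\rank(G)$ is the supremum of $r(G')$ over the finite index subgroups $G'$ of $G$.
\end{definition}

If $G'$ has finite index in $G$, then $\A_i(G')=G'\cap\A_i(G)$, and so $r(G)\leq r(G')$. It is therefore enough to compute $r(G')$ for the \emph{sufficiently small} finite index subgroups, by which we mean all those contained in some fixed one.

Syndetic sets can be disjoint, so we need a stronger notion in order to treat several factors together. We borrow it from topological dynamics, where it is called thick syndeticity.

\begin{definition}
For $A\subset G$ and a finite set $E\subset G$, put $A_E=\{g : Eg\subset A\}$. We call $A$ \emph{thick} if every $A_E$ is non-empty, and \emph{large} if every $A_E$ is syndetic.
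\end{definition}

A set is syndetic exactly when its complement is not thick. Thus $r(G)\geq d$ if some thick set misses $\A_{d-1}(G)$, and $r(G)\leq d$ if some large set lies in $\A_d(G)$.

\begin{lemma}\label{filter}
If $A$ is large and $B$ is large (respectively, thick), then $A\cap B$ is large (respectively, thick).
\end{lemma}

\begin{proof}
Given $E$, choose a finite set $F$ with $G=F^{-1}A_E$. For $g\in B_{EF}$, there is $f\in F$ with $fg\in A_E$, and also $fg\in B_E$. Hence $B_{EF}\subset F^{-1}(A\cap B)_E$.
\end{proof}

\begin{lemma}\label{bad}
Let $G$ be countable and let $\varphi:G\to\mathbb{R}$. Suppose that for every $R$ there is a finite set $F_R$ such that $\max_{u\in F_R}\varphi(uh)\geq R$ for all $h\in G$. If $A\subset G$ is not large, there are a finite set $E$ and a sequence $(h_j)$ with $\varphi(h_j)\to\infty$ such that, for each $f\in G$, we have $Efh_j\not\subset A$ for all large $j$.
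\end{lemma}

\begin{proof}
Choose $E$ so that $A_E$ is not syndetic, and exhaust $G$ by increasing finite sets $S_j$. The complement of $A_E$ is thick, so it contains $S_jF_jh$ for some $h$. Take $h_j\in F_jh$ with $\varphi(h_j)\geq j$.
\end{proof}

The last lemma of this section converts centralizers into geometry. As usual, $\Min(\gamma)$ is the set where the displacement of $\gamma$ is minimal. Lines and points count as flats.

\begin{lemma}\label{cent}
Let $\Gamma$ act geometrically on $X$, and suppose that $\Min(\gamma)$ contains a $d$-flat. Then $\gamma\notin\A_{d-1}(\Gamma)$. If $\Min(\gamma)$ lies in a bounded neighborhood of this flat, then $\gamma\in\A_d(\Gamma)$.
\end{lemma}

\begin{proof}
The centralizer of $\gamma$ acts geometrically on $\Min(\gamma)$, by \cite{Rua}. There is no quasi-isometric embedding of $\E^d$ in $\Z^j$ for $j<d$, and a group quasi-isometric to $\E^d$ is virtually $\Z^d$.
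\end{proof}

Every element of $\Gamma$ is semisimple. If $\gamma$ preserves the factors of a product, then $\Min(\gamma)$ is the product of the corresponding sets in the factors (\cite[II.6.9]{BH}). In particular, $\gamma$ is semisimple on each factor.

\section{Leary--Minasyan Groups}\label{s:LM}

Fix $n\geq2$ and $0\leq m\leq n/2$. Let $M\in\mathrm{SO}(n)$ be block diagonal, with $m$ blocks equal to
$$\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}$$
and an identity block of size $n-2m$. The $2\times2$ block is a rotation of infinite order, because $(3+4i)/5$ is not an algebraic integer. Consider the HNN extension
$$\Gamma_{n,m}=\langle\, \Z^n,\ t \mid tvt^{-1}=Mv \text{ for } v\in5\Z^n\,\rangle .$$
These groups belong to the family introduced in \cite{LM}, and they are torsion-free. Both associated subgroups have index $5^n$ in $\Z^n$, so the Bass--Serre tree $T$ is regular of valence $2\cdot5^n$. Let $\Z^n$ act on $\E^n$ by translations and let $t$ act by $M$. The quotient of $T$ is a finite graph and the vertex groups act geometrically on $\E^n$. So the diagonal action on $\E^n\times T$ is geometric.

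\begin{theorem}\label{counter}
For every $m\geq1$, we have $\rank(\Gamma_{2m,m})=1$, although every geodesic of $\E^{2m}\times T$ lies in a $(2m+1)$-flat. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
Let $e:\Gamma_{2m,m}\to\Z$ be the exponent sum of $t$, and suppose that $e(\gamma)\neq0$. Then $\gamma$ is not conjugate into $\Z^{2m}$, so its minimal set in $T$ is a line. Its linear part $M^{e(\gamma)}$ has no eigenvalue $1$, so its minimal set in $\E^{2m}$ is a point. By Lemma \ref{cent}, its centralizer is virtually $\Z$.

A finite index subgroup $\Gamma'$ contains some $s$ with $e(s)\neq0$. For any $\gamma\in\Gamma'$, one of $e(\gamma)$ and $e(s\gamma)$ is non-zero. Hence $\Gamma'=\A_1(\Gamma')\cup s^{-1}\A_1(\Gamma')$. Since $\A_0(\Gamma')$ is empty, $r(\Gamma')=1$. Finally, a geodesic projects into some line $L\subset T$, and so lies in $\E^{2m}\times L$.
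\end{proof}

\section{Groups Acting on Products}\label{s:prod}

Throughout this section, $\Gamma$ acts geometrically on $\E^n\times X_1\times\cdots\times X_k$ and preserves each factor. The $X_i$ are unbounded proper $\CAT(0)$ spaces. When we study a single factor, we call it $Y$, fix $o\in Y$, and write $G$ for the closure of the image of $\Gamma$ in $\Isom(Y)$. The group $G$ is cocompact on $Y$. It is unimodular, because the image of $\Gamma$ is a cocompact lattice in the product of these closures over all factors.

\subsection{Euclidean Spaces}

Let $\rho:\Gamma\to\mathrm{O}(n)$ be the linear part, and let $K$ be the identity component of the closure of $\rho(\Gamma)$. Let $z$ be the dimension of the subspace fixed by a maximal torus of $K$. The orthogonal complement of that subspace is a sum of planes rotated by the torus, so $n-z$ is even. Passing to a finite index subgroup changes neither $K$ nor $z$.

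\begin{proposition}\label{eucl}
In every sufficiently small finite index subgroup of $\Gamma$, the elements whose minimal set in $\E^n$ is a $z$-flat form a large set.
\end{proposition}

\begin{proof}
We may assume that $\rho(\Gamma)$ is a dense subgroup of $K$. The minimal set of $\gamma$ in $\E^n$ is a translate of $\ker(\rho(\gamma)-1)$. Every $g\in K$ lies in a maximal torus, so $\dim\ker(g-1)\geq z$, with equality for a topological generator of the torus. The inequality is strict on an analytic subset of the connected manifold $K$. Hence equality holds on a dense open set $O$. For finite $E\subset\Gamma$, the set $\bigcap_{e\in E}\rho(e)^{-1}O$ is open and non-empty. Finitely many of its $\rho(\Gamma)$-translates cover $K$, so its preimage is syndetic.
\end{proof}

\subsection{Spaces with a Rank One Isometry}

We use the following facts about proper $\CAT(0)$ spaces, from \cite[Lemmas III.3.1--3.3]{Bal95}.
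\begin{enumerate}
\item[(R1)] Being joined by a rank one line is an open condition on pairs in $\partial Y$.
\item[(R2)] If $g_jo\to\xi$ and $g_j^{-1}o\to\eta$, where $\xi$ and $\eta$ are joined by a rank one line, then $g_j$ has rank one for large $j$.
\item[(R3)] If $a$ has rank one, with attracting and repelling points $a^{\pm}$, then $a^+$ is joined to every other point of $\partial Y$ by a rank one line, and $a^N\xi\to a^+$ for $\xi\neq a^-$.
\end{enumerate}
The minimal set of a rank one isometry lies in a bounded neighborhood of an axis.

\begin{proposition}\label{rone}
Suppose that some $a\in\Gamma$ has rank one on $Y$. In every sufficiently small finite index subgroup of $\Gamma$, the elements of rank one on $Y$ form a large set.
\end{proposition}

\begin{proof}
Suppose first that one of $a^\pm$ has a finite orbit. After passing to a finite index subgroup and a power of $a$, we may assume that $\Gamma$ fixes $a^+$. Let $\beta:\Gamma\to\mathbb{R}$ be the Busemann character at $a^+$. If $\beta(\gamma)\neq0$, then $\gamma$ is hyperbolic and $a^+\in\partial\Min(\gamma)$. This boundary is a suspension whose poles are the ends of an axis, and $a^+$ is isolated in the Tits metric by (R3). So $a^+$ is a pole, and $\gamma$ has rank one. Since $\beta(a)\neq0$, the set $\{|\beta|>C\}$ is syndetic for every $C$. Hence $\{\beta\neq0\}$ is large.

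Now suppose that both orbits are infinite, which remains true in finite index subgroups. Assume that the rank one elements do not form a large set. Lemma \ref{bad} applies to $\varphi(h)=d(o,ho)$, with $F_R=\{1,a^N\}$ for suitable $N$, and gives $E$ and $(h_j)$. Passing to a subsequence, let $h_jo\to\xi$ and $h_j^{-1}o\to\eta$. Choose $u,v\in\Gamma$ with $u\xi\neq a^-$ and $va^+\notin E^{-1}\eta$, and put $f=va^Nu$. By (R1) and (R3), for large $N$ every point $ef\xi$ with $e\in E$ is joined to $\eta$ by a rank one line. We have $efh_jo\to ef\xi$ and $(efh_j)^{-1}o\to\eta$. By (R2), all elements of $Efh_j$ have rank one for large $j$, a contradiction.
\end{proof}

\subsection{Symmetric Spaces and Euclidean Buildings}

In this subsection, $Y$ is an irreducible symmetric space of non-compact type, or an irreducible thick locally finite Euclidean building of dimension at least $2$. (Every irreducible proper Euclidean building of dimension at least $2$ with cocompact isometry group has such a structure; see \cite[Section 4.9]{KL}.) We use the complete apartment system and make no assumption that the building is algebraic. Passing to a finite index subgroup, we assume that $\Gamma$ lies in the identity component of $\Isom(Y)$ in the first case and preserves types in the second.

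Let $\mathcal{P}$ be the compact space of chambers at infinity. Write $V(y,\sigma)$ for the Weyl cone from $y$ to $\sigma\in\mathcal{P}$, and $A(\tau,\sigma)$ for the maximal flat determined by two opposite chambers. Let $\kappa(y,y')$ be the vector-valued distance. It takes values in the model Weyl cone $\Delta$ and is $1$-Lipschitz in each variable. The \emph{depth} of a vector in $\Delta$ is its distance from the walls. The vectors $\kappa(y,y')$ and $\kappa(y',y)$ have the same depth. We need three standard facts; see \cite[Section 3]{KLP}.
\begin{enumerate}
\item[(H1)] The Hausdorff distance between $V(y,\sigma)$ and $V(y',\sigma)$ is at most $d(y,y')$.
\item[(H2)] Opposition is an open relation, and $d(o,A(\tau,\sigma))$ is bounded on compact sets of opposite pairs.
\item[(H3)] Suppose that the depth of $\kappa(o,y_j)$ tends to infinity, and that $y_j$ stays at bounded distance from both $V(o,\sigma_j)$ and $V(o,\sigma'_j)$. If $\sigma_j\to\sigma$, then $\sigma_j'\to\sigma$.
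\end{enumerate}
In the situation of (H3) we write $y_j\rightsquigarrow\sigma$. This notion is equivariant and is unaffected by bounded changes of $y_j$.

Note also that the chambers opposite a given $\tau$ are dense. Indeed, a chamber not opposite $\tau$ has a panel all of whose other chambers are at greater Weyl distance from $\tau$. The chambers on a panel form a sphere of positive dimension or a Cantor set, so there are no isolated points among them, and we can induct on the Weyl distance.

\begin{lemma}\label{closing}
Let $g_j\in\Gamma$ satisfy $g_jo\rightsquigarrow\sigma^+$ and $g_j^{-1}o\rightsquigarrow\sigma^-$.
\begin{enumerate}
\item We have $g_j\to\sigma^+$ uniformly on compact sets of chambers opposite $\sigma^-$.
\item If $\sigma^+$ and $\sigma^-$ are opposite, then the minimal set of $g_j$ in $Y$ is a maximal flat for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma_j$ lie in such a compact set, and choose $\tau_j$ with $g_j^{-1}o\in V(o,\tau_j)$. Then $\tau_j\to\sigma^-$. For large $j$, the flat $A(\tau_j,\sigma_j)$ contains a point $p_j$ at bounded distance from $o$. By (H1), there is $q_j\in V(p_j,\tau_j)$ at bounded distance from $g_j^{-1}o$. Since $p_j\in V(q_j,\sigma_j)$, the point $g_jo$ is at bounded distance from $V(o,g_j\sigma_j)$. By (H3), $g_j\sigma_j\to\sigma^+$.

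(2) Choose compact neighborhoods $U^\pm$ of $\sigma^\pm$ and a constant $D$ such that all pairs in $U^-\times U^+$ are opposite, with flats passing within $D$ of $o$. Let $g=g_j$ with $j$ large. By (1), $gU^+\subset U^+$ and $g^{-1}U^-\subset U^-$. By (H3), every chamber $\theta$ with $d(go,V(o,\theta))\leq2D$ lies in $U^+$.

Fix $N$ and let $A=A(\sigma^-,g^N\sigma^+)$. For $0\leq i\leq N$, the flat $g^{-i}A$ is determined by a pair in $U^-\times U^+$. So there is $p_i\in A$ within $D$ of $g^io$. For $i<N$, let $\theta$ be a chamber of $\partial A$ with $p_{i+1}\in V(p_i,\theta)$. Then $go$ lies within $2D$ of $V(o,g^{-i}\theta)$. Hence $g^{-i}\theta$ is in $U^+$, and is opposite $g^{-i}\sigma^-$. This forces $\theta=g^N\sigma^+$. All the steps from $p_i$ to $p_{i+1}$ therefore point into the same Weyl cone of $A$, and their vector lengths add. It follows that
$$\|\kappa(o,g^No)-N\kappa(o,go)\|\leq2D(N+1).$$
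Thus $\lim_N\kappa(o,g^No)/N$ is within $2D$ of $\kappa(o,go)$, and lies in the interior of $\Delta$ when $j$ is large. As $g$ is semisimple, it has a regular axis, whose parallel set is a maximal flat. Since $g$ preserves types, it fixes pointwise the chamber containing an end of the axis. So it acts on this flat by a translation.
\end{proof}

\begin{lemma}\label{generic}
For any $\sigma,\tau_1,\dots,\tau_l\in\mathcal{P}$, there is $f\in\Gamma$ such that $f\sigma$ is opposite every $\tau_i$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is symmetric. Since $G$ is cocompact and unimodular, it has finite covolume. By the Borel density theorem, the image of $\Gamma$ is Zariski dense. The condition on $f$ is Zariski open and non-empty, so the lemma follows.

Let $Y$ be a building. Choose $\theta^+$ opposite every $\tau_i$, and $\theta^-$ opposite both $\theta^+$ and $\sigma$. It suffices to find $a\in\Gamma$ with a regular axis whose attracting and repelling chambers are as close as we like to $\theta^+$ and $\theta^-$. For then Lemma \ref{closing}(1) shows that a high power of $a$ will do.

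Fix a special vertex $p$ of $A=A(\theta^-,\theta^+)$ and a large ball $B\subset A$ about $p$. Take alcoves $C_0$ deep in $V(p,\theta^-)$ and $C_1$ deep in $V(p,\theta^+)$ which differ by a translation of the affine Weyl group. Their combinatorial convex hull contains $B$, and their Weyl distance $w=\delta(C_0,C_1)$ is a regular translation. Draw an arrow $C\to C'$ between alcoves whenever $\delta(C,C')=w$. The number of alcoves on a panel depends only on its type (\cite[Section 2]{Par}). So every alcove has the same number $q$ of incoming and of outgoing arrows.

Alcove stabilizers in $G$ are compact and open, so $G$ and $\Gamma$ have the same finitely many orbits of alcoves and of arrows. Give each orbit the weight $1/\mathrm{vol}(\text{stabilizer})$, which is well defined by unimodularity. Let $S$ be the set of alcoves which can be reached from $\Gamma C_1$ along arrows. The orbits of arrows starting in $S$ have total weight $q$ times that of $S$, and so do the orbits of arrows ending in $S$. Every arrow starting in $S$ ends in $S$. Hence every arrow ending in $S$ starts in $S$, and $C_0\in S$.

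We obtain a path $C_0\to C_1\to\cdots\to C_N=aC_0$ with $a\in\Gamma$. Extend it by $C_{i+N}=aC_i$. Word length is additive on positive powers of a translation, so $\delta(C_i,C_j)=w^{j-i}$. The $C_i$ therefore lie in an apartment (\cite[Theorem 5.73]{AB}), and their barycenters lie on a regular axis of $a$. This apartment contains $B$. The cones from $p$ to the attracting and repelling chambers of $a$ agree on $B$ with $V(p,\theta^+)$ and $V(p,\theta^-)$. Enlarging $B$ gives the required approximation.
\end{proof}

\begin{proposition}\label{high}
The elements of $\Gamma$ whose minimal set in $Y$ is a maximal flat form a large set. The same is true in every finite index subgroup.
\end{proposition}

\begin{proof}
The standing assumptions pass to finite index subgroups, so we need only treat $\Gamma$. Let $\varphi(h)$ be the depth of $\kappa(o,ho)$. We check the hypothesis of Lemma \ref{bad}. Choose $C$ larger than the distance from any point to $\Gamma o$, and $v\in\Delta$ of depth at least $R+C$. Choose a finite set $F_R$ such that $F_R^{-1}o$ comes within $C$ of every point of the closed ball of radius $\|v\|$ about $o$. Given $h$, a maximal flat through $o$ and $ho$ contains a point $y$ of this ball with $\kappa(y,ho)=v+\kappa(o,ho)$. If $d(u^{-1}o,y)\leq C$, then $\varphi(uh)\geq R$.

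Suppose that the proposition fails, and take $E$ and $(h_j)$ from Lemma \ref{bad}. Along a subsequence, $h_jo\rightsquigarrow\sigma^+$ and $h_j^{-1}o\rightsquigarrow\sigma^-$. By Lemma \ref{generic}, there is $f$ such that $ef\sigma^+$ is opposite $\sigma^-$ for all $e\in E$. Lemma \ref{closing}(2) then applies to each sequence $(efh_j)$, and gives a contradiction.
\end{proof}

\subsection{Spaces with Totally Disconnected Isometry Group}

Here we know nothing about the flats of $Y$, and we look only for hyperbolic elements. The next lemma plays the part of the angle rigidity theorem of \cite{CM}, without needing geodesic completeness.

\begin{lemma}\label{gap}
If $G$ is totally disconnected, there is $\varepsilon>0$ such that
$$d(y,\Fix(g))\leq1+d(y,gy)/\varepsilon$$
for all $y\in Y$ and all elliptic $g\in G$.
\end{lemma}

\begin{proof}
By convexity of the displacement along the segment from $y$ to its projection on $\Fix(g)$, it suffices to bound $d(y,gy)$ away from zero when $d(y,\Fix(g))=1$. Suppose that $d(y_j,\Fix(g_j))=1$ and $d(y_j,g_jy_j)\to0$. After conjugating and passing to a subsequence, $y_j\to y$ and $g_j\to g\in G_y$. The compact group $G_y$ normalizes arbitrarily small compact open subgroups $U$. Choose one which moves $y$ by at most $1/4$. The open subgroup $UG_y$ fixes the circumcenter of $Uy$, which is within $1/4$ of $y$. But $g_j\in UG_y$ for large $j$, a contradiction.
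\end{proof}

\begin{proposition}\label{td}
Consider any collection of factors $Y$ for which $G$ is totally disconnected and $\Gamma$ has neither an invariant flat in $Y$ nor a fixed point in $\partial Y$. The set $H$ of elements which are hyperbolic on all of them is thick.
\end{proposition}

\begin{proof}
Let $\mu$ be uniform on a finite symmetric generating set of $\Gamma$, and let $Z_m$ be the $\mu$-random walk. Fix one such $Y$, and put $|g|=d(o,go)$. Izeki's theorem (\cite[Theorem A]{Ize}) says that such a walk on a proper $\CAT(0)$ space has positive drift unless there is an invariant flat or a fixed point at infinity. So $|Z_m|/m\to\ell>0$ in probability.

We claim that $Z_m$ is hyperbolic with probability tending to $1$. The argument is that of \cite[Lemma 3.2]{HIJKW} and \cite{Sch}. Fix an integer $N>1+8/\varepsilon$ and a small $\eta>0$, and let $L=\ell m/2$. Write $Z_m=PQ$, where $P$ is the product of the first $\lfloor m/2\rfloor$ steps. Then $QP$ has the same law as $Z_m$. With probability tending to $1$,
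$$(1-\eta)L\leq|P|,|Q|\leq(1+\eta)L,\qquad |PQ|,|QP|\geq2(1-\eta)L.$$
Consider the points $y_0=o$, $y_1=Po$, $y_2=PQo$, $y_3=PQPo$, and so on. By the $\CAT(0)$ inequality, $y_i$ is within $2\sqrt\eta L$ of the midpoint of $[y_{i-1},y_{i+1}]$. By convexity of $d(o,\cdot)$, each increment of the sequence $d(o,y_i)$ is at least the previous one minus $4\sqrt\eta L$. If $\eta$ is small in terms of $N$, this gives $|Z_m^N|=d(o,y_{2N})\geq NL$. If $Z_m$ were elliptic, Lemma \ref{gap} would give
$$|Z_m^N|\leq2d(o,\Fix(Z_m))\leq2+8L/\varepsilon .$$
These bounds are incompatible for large $m$, and the claim follows.

There are finitely many factors, so $\mathbb{P}(Z_m\notin H)\to0$. For $e\in\Gamma$, choose $s$ with $\mu^{*s}(e)>0$. Then
$$\mathbb{P}(eZ_m\notin H)\leq\mathbb{P}(Z_{m+s}\notin H)/\mu^{*s}(e)\longrightarrow0.$$
So for any finite $E$, we have $EZ_m\subset H$ with positive probability when $m$ is large.
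\end{proof}

\subsection{Algebraic Rank of Groups Acting on Products}

We distinguish three types of factors $X_i$.
\begin{itemize}
\item \emph{Type R}: some element of $\Gamma$ has rank one on $X_i$. Put $r_i=1$.
\item \emph{Type H}: $X_i$ is a symmetric space or building as in Subsection 4.3. Let $r_i$ be the dimension of its maximal flats.
\item \emph{Type T}: the closure of $\Gamma$ in $\Isom(X_i)$ is totally disconnected, and no finite index subgroup preserves a flat in $X_i$ or fixes a point of $\partial X_i$. Put $r_i=1$.
\end{itemize}

\begin{theorem}\label{main}
Let $\Gamma$ act geometrically on $\E^n\times X_1\times\cdots\times X_k$, preserving the factors, and suppose that each $X_i$ is assigned one of the types R, H, T. Then
$$\rank(\Gamma)\geq z+r_1+\cdots+r_k,$$
and equality holds if only the types R and H occur.
\end{theorem}

\begin{proof}
Let $d=z+\sum r_i$, and let $\Gamma'$ be a sufficiently small finite index subgroup. Intersect the subsets of $\Gamma'$ given by Propositions \ref{eucl}, \ref{rone}, \ref{high} and \ref{td}. By Lemma \ref{filter}, the intersection $A$ is thick. For $\gamma\in A$, the set $\Min(\gamma)$ contains a $d$-flat. By Lemma \ref{cent}, $A$ misses $\A_{d-1}(\Gamma')$, so $r(\Gamma')\geq d$. If type T does not occur, then $A$ is large and $\Min(\gamma)$ lies in a bounded neighborhood of a $d$-flat. Hence $A\subset\A_d(\Gamma')$ and $r(\Gamma')=d$.
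\end{proof}

\begin{corollary}
We have $\rank(\Gamma_{n,m})=n+1-2m$. Thus each of the values $n+1,n-1,n-3,\ldots\geq1$ is attained by a group acting geometrically on the one space $\E^n\times T$. In particular, algebraic rank is not a quasi-isometry invariant of $\CAT(0)$ groups.
\end{corollary}

\begin{proof}
The tree has type R, and $z=n-2m$.
\end{proof}

Now let $\Gamma$ act geometrically on an arbitrary proper $\CAT(0)$ space $X$. By cocompactness, there is a minimal non-empty closed convex invariant subset $X'$, and $\partial X'=\partial X$. We call $X'$ a \emph{core}. If $X$ is geodesically complete, then $X'=X$. We recall three results of Caprace and Monod (\cite[Proposition 1.5, Theorem 1.9 and Corollary 1.11]{CM}).
\begin{itemize}
\item No proper closed convex subset of $X'$ has the same boundary. Hence every finite index subgroup of $\Gamma$ acts minimally on $X'$.
\item There is a canonical splitting $X'=\E^n\times X_1\times\cdots\times X_k$, with each $X_i$ irreducible and non-Euclidean. A finite index subgroup of $\Gamma$ preserves the factors, and we use it to define $z$ and the types.
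\item If some group acts minimally on $X_i$ with no fixed point at infinity, then $\Isom(X_i)$ is either totally disconnected or an almost connected simple Lie group with trivial center.
\end{itemize}

\begin{theorem}\label{lower}
Let $\Gamma$ act geometrically on a proper $\CAT(0)$ space with core $\E^n\times X_1\times\cdots\times X_k$. Then $\rank(\Gamma)\geq z+k$.
\end{theorem}

\begin{proof}
Let $\Gamma'$ be any finite index subgroup preserving the factors. It acts minimally on $X_i$, so it preserves no flat there. We recall why it fixes no point $\xi\in\partial X_i$. Suppose that it does, and choose $\gamma_j\in\Gamma'$ moving a base point to infinity within bounded distance of a ray to $\xi$. Each generator $s$ has bounded displacement along the ray. So along a subsequence, $\gamma_j^{-1}s\gamma_j$ is independent of $j$, and $\gamma_j\gamma_1^{-1}$ is central. By minimality, a central element has constant displacement on $X'$. It therefore acts trivially on $X_i$ (\cite[II.6.15]{BH}). This is impossible, since the ray is unbounded in $X_i$.

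Thus $X_i$ has type T unless $\Isom(X_i)$ is a simple Lie group. In that case, replace $X_i$ by the symmetric space of this group. The Lie group acts properly and cocompactly on both spaces, so the action of $\Gamma'$ on the new product is still geometric. The new factor has type H, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary}\label{class}
Keep the notation of Theorem \ref{lower}.
\begin{enumerate}
\item Conjecture \ref{conj} holds unless $k=1$ and $z=0$. In particular, it holds if $k\geq2$ or if $n$ is odd.
\item If every $X_i$ has type R or H, then Conjecture \ref{conj} fails if and only if $k=r_1=1$, $z=0$ and $n\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
A space has higher geometric rank exactly when its Tits diameter is at most $\pi$ (\cite[II.9.21]{BH}). This depends only on the core, and it holds when $n+k\geq2$, because the boundary is then a join. If $k=0$, then $\Gamma$ is virtually $\Z^n$ and the conjecture holds. If $z+k\geq2$, both sides of the conjecture are true by Theorem \ref{lower}. This proves (1), since $n-z$ is even. In (2), the space has higher geometric rank if and only if $n+\sum r_i\geq2$, whereas $\rank(\Gamma)=z+\sum r_i$.
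\end{proof}

The \emph{Rank Rigidity Conjecture}, in the form stated in \cite{CS}, asserts that an irreducible geodesically complete proper $\CAT(0)$ space with a geometric action of an infinite group has type R or H. Stadler (\cite{Sta}) proved it for spaces without $3$-flats.

\begin{corollary}
Let $X$ be geodesically complete. If $X$ contains no $3$-flat, then Conjecture \ref{conj} holds for $X$. If $X$ has no Euclidean factor, then Conjecture \ref{conj} for $X$ follows from the Rank Rigidity Conjecture.
\end{corollary}

\begin{proof}
A counterexample has $k=1$ and $n$ even. Either hypothesis then forces $n=0$, since $X_1$ contains a line. So $X$ is irreducible, and Corollary \ref{class}(2) applies.
\end{proof}

By Theorem \ref{counter}, the first statement is sharp: the conjecture already fails in dimension $3$.

\begin{remark}\label{open}
Corollary \ref{class} decides Conjecture \ref{conj} in every case but one. This is the case in which the core is $\E^n\times X_1$, with $z=0$ and with $X_1$ of neither type R nor type H. We have not settled it. When $n=0$ and $X$ is geodesically complete, it can arise only if the Rank Rigidity Conjecture is false.
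\end{remark}

\section{Cubulated Groups and Coxeter Groups}\label{s:cube}

We use the following results of Caprace and Sageev (\cite[Propositions 2.6 and 3.5, Theorem 6.3]{CS}). A $\CAT(0)$ cube complex with a geometric action by cubical automorphisms has an essential core. This is a cube complex with the same boundary, on which the action is still geometric. It is canonically a product of irreducible essential cube complexes. Moreover, a group acting cocompactly on a locally finite irreducible essential unbounded cube complex contains a rank one isometry.

\begin{corollary}
Let $\Gamma$ act geometrically by cubical automorphisms on a $\CAT(0)$ cube complex. Then $\rank(\Gamma)$ is the number of irreducible factors of the essential core, and Conjecture \ref{conj} holds.
\end{corollary}

\begin{proof}
A finite index subgroup preserves the factors, and all of them have type R, including those quasi-isometric to a line. Apply Theorem \ref{main} with $n=0$. The complex has higher geometric rank exactly when there are at least two factors.
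\end{proof}

For a right-angled Artin group, this is the number of indecomposable join factors of the defining graph. For Coxeter groups, we no longer need right angles.

\begin{corollary}
Let $W$ be a finitely generated Coxeter group. Suppose that its infinite irreducible components consist of $k$ non-affine groups, together with affine groups whose generating sets are $S_1,\dots,S_l$. Then
$$\rank(W)=k+\sum_{i=1}^l(|S_i|-1).$$
\end{corollary}

\begin{proof}
The group $W$ acts geometrically on the product of $\E^n$, where $n=\sum(|S_i|-1)$, and the Davis complexes of the non-affine components. The linear part is finite, so $z=n$. Each of these Davis complexes has type R, by Caprace and Fujiwara (\cite{CF}).
\end{proof}

\section{Acylindrically Hyperbolic Groups}\label{s:ah}

A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a geodesic hyperbolic space (\cite{Osi}). For such an action, loxodromic elements exist, their fixed points have infinite orbits, and their centralizers are virtually $\Z$ (\cite[Corollary 6.6]{DGO}). We close with the analogue of Proposition \ref{rone} in this setting. The argument is a standard one; compare \cite{KP} and \cite{CW}.

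\begin{theorem}
Every acylindrically hyperbolic group $G$ has algebraic rank $1$.
\end{theorem}

\begin{proof}
The hypothesis passes to finite index subgroups, so it suffices to show that the loxodromic elements form a large set. Fix a finite set $E$ and a base point $o$ for Gromov products. A group is not a finite union of cosets of infinite index subgroups. So we can choose three conjugates $a_1,a_2,a_3$ of a loxodromic element such that the points $a_i^-$ are distinct and the sets $Ea_i^+$ are pairwise disjoint.

There is a constant $C$ such that no point has Gromov product greater than $C$ with two distinct points of $\bigcup_i(\{a_i^-\}\cup Ea_i^+)$. Given $h\in G$, we can therefore choose $i$ with
$$(ho\,|\,a_i^-)\leq C\qquad\text{and}\qquad(h^{-1}o\,|\,ea_i^+)\leq C\quad\text{for all }e\in E.$$
Put $b=ea_i^N$. For $N$ large, independently of $h$, both $(ho\,|\,b^{-1}o)$ and $(h^{-1}o\,|\,bo)$ are at most a constant $C'$ which depends only on $C$ and the hyperbolicity constant. If $d(o,ho)$ and $d(o,bo)$ are large enough in terms of these constants, the broken path through $o,bo,bho,bhbo,\dots$ is a quasi-geodesic. So $bh$ is loxodromic, and $Ea_i^Nh$ consists of loxodromic elements. If $d(o,ho)$ is too small, first replace $h$ by $uh$, for one fixed $u$ with $d(o,uo)$ large.
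\end{proof}

\begin{corollary}
If $G$ is not virtually cyclic and is hyperbolic relative to proper subgroups, then $\rank(G)=1$.
\end{corollary}

\begin{proof}
Such a group is acylindrically hyperbolic (\cite{Osi}).
\end{proof}

This removes the assumption, made in \cite{Kim}, that some peripheral subgroup has an element of infinite order.

\end{document}
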